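\documentclass[twocolumn]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{On the largest vacuum energy that does not form a horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much vacuum energy, $\rho_\Lambda=3c^2/(8\pi L^2)$, can a ball of radius $L$ hold in equilibrium without a horizon? The proposal of Cohen, Kaplan and Nelson gives $c^2<1$, and its reformulation through the first law of thermodynamics gives $c^2<1/3$. We derive the answer from the Einstein equations, for static, asymptotically flat surroundings that obey the dominant energy condition. In spherical symmetry $c^2<(23+\sqrt{17})/32\simeq0.848$, and this constant is optimal. For smooth surroundings with no symmetry $c^2<15/16$, which improves to $(8+\sqrt7)/12\simeq0.887$ if size is measured by the least enclosing area. We also find the range of outside pressures that enforces the first-law bound.
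\end{abstract}

\maketitle

\section{Introduction}

Vacuum energy is the simplest candidate for dark energy, but quantum field theory overestimates it by many orders of magnitude. Cohen, Kaplan and Nelson (CKN) \cite{CKN} argued that a field theory in a box of size $L$ should only count states that have not collapsed. We set Newton's constant and the speed of light to one and write
\begin{equation}\label{c}
\rho_\Lambda=\frac{3c^2}{8\pi L^2}=\frac{3c^2}{2A},\qquad A=4\pi L^2 .
\end{equation}
The energy $E_\Lambda=\rho_\Lambda V$ in the volume $V=4\pi L^3/3$ stays below the energy $E=L/2$ of a black hole of the same size when
\begin{equation}\label{ckn}
c^2<1 .
\end{equation}
This estimate underlies holographic dark energy, where $c$ is left as a free parameter \cite{Li,Rev}.

Moradpour, Jalalzadeh and Sharma \cite{MJS} compared the two energies differentially. They required $dE_\Lambda<dE$ and computed $dE$ from the first law, including the work term. For a static spherical horizon in general relativity (GR) they obtained
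\begin{equation}\label{mjs}
\rho_\Lambda<T\frac{dS}{dV}-P=\frac{1}{2A},
\quad\mbox{that is,}\quad c^2<\frac13 .
\end{equation}

Both bounds rest on a comparison with a black hole. Neither is derived from the field equations of the region that holds the vacuum energy, and they differ by a factor of three. Our aim is to find what the absence of a horizon actually implies. Vacuum energy is under tension, so it has to be held in place by the matter around it, and the pressure of that matter is limited. Assuming the dominant energy condition (DEC), we prove the following.

$i$) For spherical surroundings, $c^2<(23+\sqrt{17})/32$, and smooth solutions come arbitrarily close to this value. Hence (\ref{ckn}) is not optimal, while (\ref{mjs}) can fail in a spacetime with no horizon.

$ii$) The gap below the CKN value persists when the surroundings have no symmetry.

$iii$) If the pressure just outside the ball exceeds $-1/(12A)$, then (\ref{mjs}) holds, again with no symmetry of the surroundings. This threshold is optimal.

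The next section reviews the closest earlier work. The third section contains the proofs, and the last one summarizes the results and their limits.

\section{Horizons and shells suggest vacuum energy bounds}

Three lines of work bear on our question.
\begin{itemize}
\item On a static spherical horizon of radius $L$, the radial Einstein equation is the first law $dE=TdS-PdV$, where $S=A/4$ and $P$ is the radial pressure \cite{Pad}. Equivalently,
\begin{equation}\label{tau}
\tau\equiv4\pi LT=1+2AP .
\end{equation}
The bound $\rho_\Lambda\lesssim T\,dS/dV$ was proposed in \cite{RHDE} and extended to (\ref{mjs}) in \cite{MJS}; see \cite{Man} for a later assessment. For $P=-\rho_\Lambda$, the bound (\ref{mjs}) says that $T>0$. The inequality $\rho_\Lambda\le1/(2A)$ is known for black hole horizons of any shape \cite{HSN}. This concerns regions that have already collapsed.

\item A ball of vacuum energy with no horizon is the core of a gravastar \cite{MM,VW}. Horvat and Iliji\'c \cite{HI} imposed the DEC on a single spherical shell. With a Schwarzschild exterior they found the sharp bound $c^2\le(19-\sqrt{105})/32\simeq0.274$, and they also treated Schwarzschild--de Sitter exteriors. Reissner--Nordstr\"om exteriors with $|Q|\le M$ were studied in \cite{HIM}, whose Eq.~(14) gives $(23-\sqrt{17})/32\simeq0.590$ as the shell approaches an extremal horizon. Further charged models appear in \cite{LZ,MOZ}. In these thin-shell models the exterior metric is fixed in advance.

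\item Sharp bounds on $2m/r$ for general spherical matter were proved by Andr\'easson \cite{And} and by Karageorgis and Stalker \cite{KS}. They assume nonnegative radial pressure, which excludes a vacuum core. For $w=1$, the square of our variable $y$ below is, up to a factor, a function that is bounded from above in \cite{KS}. We shall need a lower bound on $y$ itself, in the regime of negative pressure.
\end{itemize}
We know of no earlier bound below (\ref{ckn}) that covers all surroundings obeying the DEC, even in spherical symmetry.

\section{The first law and the pressure of the surroundings}

We begin by fixing the assumptions.
\begin{itemize}
\item The spacetime is static, $ds^2=-N^2dt^2+g$, with space diffeomorphic to $\mathbb R^3$ and $N>0$ everywhere, so there is no horizon. It is asymptotically flat: $g$ tends to the Euclidean metric and $N$ to $1$, with first derivatives $o(1/r)$. The density $\rho$ and the pressures include all sources.

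\item It contains a ball of pure vacuum energy $\rho_\Lambda>0$. By this we mean the region $r\le L$ of the static de Sitter metric of radius $\ell=(8\pi\rho_\Lambda/3)^{-1/2}$, on which $N\propto\sqrt{1-r^2/\ell^2}$. Thus $c=L/\ell$. We call its boundary $\mathcal B$ and put $x_0=\sqrt{1-c^2}$.

\item The null energy condition (NEC) holds. For a constant $w>0$, the pressures along any two orthogonal directions obey
\begin{equation}\label{w}
p_1+p_2\le2w\rho .
\end{equation}
The DEC implies both conditions, with $w=1$.

\item The metric is smooth, except that a thin shell may lie on $\mathcal B$. In spherical symmetry we allow finitely many shells. A shell has surface density $\sigma\ge0$ and mean surface pressure $p\le w\sigma$.
\end{itemize}

Consider a closed surface with outward unit normal $\nu$ and mean curvature $H$, normalized so that $H=2/r$ for a Euclidean sphere. Let $Z=\partial_\nu\ln N$. The Brown--York surface energy density and mean surface pressure \cite{BY}, without reference terms, are $\varepsilon=-H/8\pi$ and $\Pi=(H/2+Z)/8\pi$. Our main tool is
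\begin{equation}\label{Y}
Y\equiv8\pi(\Pi-w\varepsilon)=\Big(w+\frac12\Big)H+Z .
\end{equation}
By the junction conditions \cite{Isr}, $\varepsilon$ and $\Pi$ jump by $\sigma$ and $p$ when a shell is crossed outward. Therefore neither $H$ nor $Y$ can increase there.

On the inner face of $\mathcal B$ we have $H=2x_0/L$ and $Z=(x_0-1/x_0)/L$, so
\begin{equation}\label{y0}
LY=y_0\equiv2(1+w)x_0-\frac1{x_0}.
\end{equation}
This decreases with $c$ and tends to $-\infty$ at the CKN value $c=1$. For real $k$, the inequality $y_0\ge-k$ is equivalent to
\begin{equation}\label{ck}
c^2\le c^2(k)\equiv1-\left(\frac{\sqrt{k^2+8+8w}-k}{4+4w}\right)^2 .
\end{equation}
A lower bound on $Y$ is thus an upper bound on the vacuum energy.

\subsection*{Spherical surroundings}

Write $g=dl^2+r^2d\Omega^2$, and let a dot denote $r\,d/dl$. Put
\begin{equation}
x=\frac{\dot r}{r},\qquad z=\frac{\dot N}{N},\qquad y=rY=(1+2w)x+z .
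\end{equation}
At infinity $x\to1$ and $z\to0$. The Einstein equations are
\begin{align}
8\pi r^2\rho&=1-x^2-2\dot x,\label{e1}\\
8\pi r^2p_r&=x^2-1+2xz,\label{e2}\\
8\pi r^2p_t&=\dot x+\dot z+z^2.\label{e3}
\end{align}
The sum of the first two reads
\begin{equation}\label{first}
d(\varepsilon A)+\Pi\,dA=(\rho+p_r)\,dV_p ,
\end{equation}
where $A=4\pi r^2$ and $dV_p=A\,dl$. If $\rho+p_r$ is identified with temperature times entropy density, this is the first law for the region inside the sphere, with $\Pi\,dA$ as the work term. The proof does not depend on this interpretation.

The same sum gives
\begin{equation}
\Big(\frac xN\Big)^{\!\displaystyle\cdot}=-\frac{4\pi r^2(\rho+p_r)}{N}\le0 .
\end{equation}
The ratio $x/N$ also does not increase at a shell, and it tends to $1$ at infinity. Hence $x>0$ everywhere. Next, Eqs.~(\ref{e1}) and (\ref{e3}) give
\begin{equation}\label{ydot}
\dot y=w(1-x^2)-z^2-8\pi r^2(w\rho-p_t),
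\end{equation}
and the last bracket is nonnegative by (\ref{w}).

Wherever $y\le-\sqrt w$, the positivity of $x$ forces $z<-\sqrt w$, and so $\dot y<0$. Since $y$ cannot jump upward, once $y\le-\sqrt w$ it remains so all the way out. This contradicts $y\to1+2w$. Consequently $y>-\sqrt w$ on every sphere, which gives $c^2<c^2(\sqrt w)$. Under the DEC,
\begin{equation}\label{main1}
c^2<\frac{23+\sqrt{17}}{32}\simeq0.848 .
\end{equation}

The constant $c^2(\sqrt w)$ tends to $1/2$ as $w\to0$ and to $1$ as $w\to\infty$. The CKN value is therefore approached only if the transverse pressure is unlimited.

\subsection*{The constant is optimal}

Take any $c$ with $-\sqrt w<y_0<0$. Smaller values of $c$ are covered by passing to a smaller concentric ball. Place on $\mathcal B$ a shell with $p=w\sigma$ that lowers $x$ from $x_0$ to a small $\epsilon>0$. It has $\sigma=(x_0-\epsilon)/(4\pi L)>0$ and leaves $y$ unchanged, so just outside it $z=z_+\equiv y_0-(1+2w)\epsilon$.

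For $r\ge L$ take the metric $-f\,dt^2+dr^2/f+r^2d\Omega^2$, with
\begin{equation}\label{f}
rf(r)=L\epsilon^2+\int_L^r\Big[1-e\Big(\frac Ls\Big)^{2w}\Big]ds ,
\end{equation}
where $e=1-\epsilon^2-2\epsilon z_+$. The time coordinate in the core is rescaled to make $N$ continuous. This metric has $x=\epsilon$ and $z=z_+$ at $r=L$, as required. Its source is
\begin{equation}
8\pi r^2\rho=e\,(L/r)^{2w},\qquad p_r=-\rho,\qquad p_t=w\rho .
\end{equation}
It is asymptotically flat, with finite mass for $w>1/2$.

It remains to check that $f>0$. We have $e=1+2\epsilon|y_0|+O(\epsilon^2)$. The function $rf$ is convex, with its minimum at $r=Le^{1/(2w)}$, where
\begin{align}
rf&=L\epsilon^2-\frac{L(e-1)^2}{4w}+O(\epsilon^3)\nonumber\\
&=L\epsilon^2\Big(1-\frac{y_0^2}{w}\Big)+O(\epsilon^3).\label{min}
\end{align}
This is positive for small $\epsilon$, because $y_0^2<w$. Thus every $c^2<c^2(\sqrt w)$ occurs, and the DEC holds when $w\le1$. For $w=1$ the exterior is a slightly overcharged Reissner--Nordstr\"om metric, a case that was set aside in \cite{HIM}.

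The shell can be smoothed. Let $q=x^2-1+2xz$, and prescribe functions $n=8\pi r^2(\rho+p_r)\ge0$ and $\chi=p_t/\rho\in[-1,w]$ of the parameter $\int dl/r$. Equations (\ref{e1})--(\ref{e3}) become
\begin{equation}
\dot x=xz-\frac n2,\qquad \dot z=\chi(n-q)-z^2-\dot x .
\end{equation}
The core has $n=0$ and $\chi=-1$, while (\ref{f}) has $n=0$ and $\chi=w$. Starting at $\mathcal B$, raise $\chi$ smoothly to $w$ over an interval of length $\delta$. Then apply a smooth pulse $n$ of length $\delta$ and integral $2(x_0-\epsilon)$.

During the pulse $\dot y=w(1-x^2)-z^2$. Both $y$ and $x+\frac12\int n$ therefore change only by $O(\delta)$, and $(x,z)$ ends within $O(\delta)$ of $(\epsilon,z_+)$. For small $\delta$ we have $x>0$ and $y<0$ throughout the layer, so
\begin{equation}
q=-1+2xy-(1+4w)x^2<0 .
\end{equation}
It follows that $8\pi r^2\rho=n-q\ge|q|=8\pi r^2|p_r|$. Together with $-1\le\chi\le w$, this shows that the energy conditions hold. Beyond the pulse the solution has the form (\ref{f}) with slightly changed constants, and the minimum (\ref{min}) is still positive. Hence (\ref{main1}) is optimal among smooth solutions as well.

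In particular, there are smooth static spacetimes that obey the DEC, have no horizon, and exceed the bound (\ref{mjs}) by a factor of more than $2.5$.

\subsection*{Surroundings without symmetry}

Let $\mathcal S$ be any connected closed surface outside which the metric is smooth. Let $A_{\min}$ be the infimum of the areas of the closed surfaces that enclose it. We claim that
\begin{equation}\label{gen}
Y\le-h<0\ \mbox{on}\ \mathcal S\quad\Longrightarrow\quad h^2A_{\min}\le4\pi k_1^2 ,
\end{equation}
where $h$ is a constant and $k_1^2=4w(1+w)/3$. The proof uses Gromov's $\mu$-bubbles \cite{Gro} and the stability argument of Schoen and Yau \cite{SY}. The point is to choose a weight for which (\ref{w}) plays the part of a curvature condition.

Fix $0<h'<h$, and a large coordinate sphere $\mathcal S'$ on which $H>0$ and $Y>0$. Put $\beta=2/(1+2w)$ and consider
\begin{equation}
\mathcal F(\Omega)=\int_{\partial\Omega}N^\beta dA+\beta h'\int_\Omega N^\beta dV_p
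\end{equation}
for regions $\Omega$ that contain the inside of $\mathcal S$ and lie inside $\mathcal S'$. Under a normal displacement $\phi\nu$,
\begin{equation}
\delta\mathcal F=\beta\int_{\partial\Omega}N^\beta(Y+h')\phi\,dA .
\end{equation}
We have $Y+h'<0$ on $\mathcal S$ and $Y+h'>0$ on $\mathcal S'$, so both surfaces are strict barriers. In the metric $N^\beta g$, the functional $\mathcal F$ is the area plus the volume integral of a smooth function. In three dimensions such a functional has a minimizer whose boundary is smooth, embedded and strictly between the barriers \cite{Gro,Rade}.

A path from $\mathcal S$ to $\mathcal S'$ in general position crosses this boundary an odd number of times. Some connected component $\Sigma$ is then crossed an odd number of times, so it encloses $\mathcal S$ and has area $|\Sigma|\ge A_{\min}$. On $\Sigma$ we have $Y=-h'$. The operator $\phi\mapsto\delta Y$ is symmetric for the measure $N^\beta dA$, and it is nonnegative by minimality. Its lowest eigenfunction is therefore a function $\phi>0$ with $\delta Y\ge0$.

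Let $\mathrm{II}$, $K$, $\nabla$ and $\Delta$ be the second fundamental form, Gauss curvature, gradient and Laplacian of $\Sigma$. Let $R_{\nu\nu}$ and $N_{\nu\nu}$ be the normal components of the Ricci tensor of $g$ and of the Hessian of $N$. The variations are
\begin{align}
\delta H&=-\Delta\phi-\big(|\mathrm{II}|^2+R_{\nu\nu}\big)\phi,\\
\delta Z&=\Big(\frac{N_{\nu\nu}}N-Z^2\Big)\phi-\nabla\phi\cdot\nabla\ln N .
\end{align}
The static Einstein equations and the Gauss equation give
\begin{align}
16\pi\rho&=2R_{\nu\nu}+2K-H^2+|\mathrm{II}|^2,\label{g1}\\
8\pi(p_1+p_2)&=\frac{2N_{\nu\nu}}N-R_{\nu\nu}+HZ+\frac{\Delta N}N,\label{g2}\\
8\pi p_\nu&=\frac{H^2-|\mathrm{II}|^2}2-K+HZ+\frac{\Delta N}N,\label{g3}
\end{align}
where $p_1,p_2$ are tangential and $p_\nu$ is normal. We eliminate $N_{\nu\nu}$ and $R_{\nu\nu}$ with (\ref{g1}) and (\ref{g2}). Using (\ref{w}) and $|\mathrm{II}|^2\ge H^2/2$, we find
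\begin{align}
0\le\frac{\delta Y}\phi\le&-\Big(w+\frac12\Big)\frac{\Delta\phi}\phi-\nabla\ln\phi\cdot\nabla\ln N\nonumber\\
&-\frac{\Delta N}{2N}+wK-\mathcal Q,\label{stab}
\end{align}
where
\begin{align}
\mathcal Q&=\frac{1+3w}4H^2+\frac12HZ+Z^2\nonumber\\
&=\frac{3Y^2+(1+4w)(Z-H/2)^2}{4(1+w)} .
\end{align}

Now integrate (\ref{stab}) over $\Sigma$. After integration by parts, the three derivative terms add up to
\begin{equation}
-\int_\Sigma\Big(w|\nabla\ln\phi|^2+\frac12|\nabla\ln(\phi N)|^2\Big)dA\le0 .
\end{equation}
The Gauss--Bonnet theorem gives $\int_\Sigma K\,dA\le4\pi$. Hence
\begin{equation}
\frac{3h'^2|\Sigma|}{4(1+w)}\le4\pi w ,
\end{equation}
and (\ref{gen}) follows as $h'\to h$.

We apply (\ref{gen}) to $\mathcal B$, on whose outer face $Y\le y_0/L$. Define $c_{\min}^2=2\rho_\Lambda A_{\min}/3$. Then $c_{\min}\le c$, with equality in spherical symmetry, where $r$ increases outward. If $y_0\ge-k_1$, Eq.~(\ref{ck}) gives $c^2_{\min}\le c^2(k_1)$. If $y_0<-k_1$, then (\ref{gen}) with $h=|y_0|/L$ gives
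\begin{equation}
c_{\min}^2\le\frac{k_1^2c^2}{y_0^2}=\frac{k_1^2\,x_0^2(1-x_0^2)}{[1-2(1+w)x_0^2]^2}.
\end{equation}
The right side increases with $x_0$ as long as $y_0<0$, and it equals $c^2(k_1)$ at $y_0=-k_1$. In both cases $c^2_{\min}\le c^2(k_1)$. Under the DEC we have $k_1^2=8/3$, and so
\begin{equation}\label{main2}
c^2_{\min}\le\frac{8+\sqrt7}{12}\simeq0.887 .
\end{equation}
By the examples above, this constant is within five percent of the optimal one.

\subsection*{A bound on the radius itself}

Without symmetry, $A_{\min}$ could be smaller than $A$. We now bound it from below by a light-sheet argument in the manner of \cite{Bou}. Here we assume that there is no shell, and we take $w=1$.

Light rays project to geodesics of the optical metric $g/N^2$. A wave front moving along $\nu$ has affine expansion $H/N$. By the Raychaudhuri equation and the NEC, this does not increase along the rays \cite{HE}.

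Let $\Sigma$ enclose $\mathcal B$, and let $u$ be the optical distance from a large sphere $\mathcal S'$ that encloses $\Sigma$. The ingoing rays from $\mathcal S'$ start with negative expansion. Their cross-sectional area element therefore decreases for as long as they minimize $u$. Choose $u_0$ so that the front $u=u_0$ divides the volume of the ball into equal halves.

Each point of this front inside the ball is reached by a minimizing ray, which has crossed $\Sigma$ earlier. Two such rays cannot meet before their end points. At the crossing, the area element of $\Sigma$ is at least the cross-sectional one. By the area formula, the part of the front inside the ball has area at most $|\Sigma|$.

The ball is a convex domain in a three-sphere of radius $\ell$, and its volume is $V_p=2\pi\ell^3(\arccos x_0-cx_0)$. By the L\'evy--Gromov inequality for convex domains \cite{BR}, a surface that halves this volume has area at least $2V_p/(\pi\ell)$. Thus
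\begin{equation}\label{low}
A_{\min}\ge4\ell^2(\arccos x_0-cx_0).
\end{equation}

Suppose $c^2\ge15/16$. Passing to a concentric ball, we may take $c^2=15/16$, so that $x_0=1/4$ and $y_0=-3$. Then (\ref{gen}) gives $A_{\min}\le10\pi\ell^2/9<3.5\,\ell^2$, whereas (\ref{low}) gives $A_{\min}>4.2\,\ell^2$. This contradiction proves
\begin{equation}\label{main3}
c^2<\frac{15}{16}.
\end{equation}

\subsection*{The temperature of the same size black hole}

Finally, we return to (\ref{mjs}). Assume the DEC, allow a shell on $\mathcal B$, and impose no symmetry outside it. Suppose that the normal pressure on the outer face of $\mathcal B$ is at least a constant $P$. Suppose also that a black hole of radius $L$ under this pressure has positive temperature, so that $\tau>0$ in (\ref{tau}).

On $\mathcal B$ the lapse is constant and $K=1/L^2$. Put $x=LH/2$ and $z=LZ$ on the outer face. Equation (\ref{g3}) and $|\mathrm{II}|^2\ge H^2/2$ give, at every point,
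\begin{equation}\label{xz}
x^2+2xz\ge\tau>0 .
\end{equation}
In particular, $x$ has one sign on all of $\mathcal B$.

The usual focusing argument excludes $x<0$. Take a shortest optical path from $\mathcal B$ to $\mathcal S'$. At its midpoint, the front issuing from $\mathcal B$ is smooth and touches from inside the front traced back from $\mathcal S'$. Its mean curvature is therefore at least that of the second front. Since $H/N$ does not increase outward, the first mean curvature would be negative and the second positive, which is impossible.

Hence $x>0$, and (\ref{xz}) yields
\begin{equation}
y_0\ge3x+z\ge\frac{5x}2+\frac\tau{2x}\ge\sqrt{5\tau}.
\end{equation}
By (\ref{ck}), this is
\begin{equation}\label{main4}
c^2\le\frac{24-5\tau-\sqrt{5\tau(5\tau+16)}}{32},\qquad\tau=4\pi LT .
\end{equation}

Equality is attained for every $0<\tau\le1$. Take (\ref{f}) with $w=1$, $e=1-\tau$ and $\epsilon^2=\tau/5$. Then $rf$ is increasing, so there is no horizon, and the outer face has $z=2\epsilon$ and $y=\sqrt{5\tau}$. A core with $y_0=\sqrt{5\tau}$ has $x_0>1/2>\epsilon$. It is therefore joined to this exterior by a shell with $p=\sigma>0$.

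For Schwarzschild and Schwarzschild--de Sitter exteriors, (\ref{main4}) is contained in the junction analysis of \cite{HI}. What we add in this subsection is that the exterior may be arbitrary.

The right side of (\ref{main4}) decreases with $\tau$, and it equals $1/3$ at $\tau=5/6$. Hence (\ref{mjs}) holds whenever $P>-1/(12A)$, and it can be violated for each $0<\tau<5/6$. If the outside pressure is nonnegative, then $\tau=1$ gives the stronger bound
\begin{equation}
\rho_\Lambda\le\frac{3(19-\sqrt{105})}{64A}\simeq\frac{0.41}{A}.
\end{equation}
As $T\to0$, the bound (\ref{main4}) rises to $3/4$. Larger values require $\tau\le0$, where they are limited by (\ref{main1}), (\ref{main2}) and (\ref{main3}).

\section{Conclusion}

We have derived bounds on the vacuum energy of a static ball from the Einstein equations and the absence of a horizon, with no comparison postulate. As in \cite{MJS}, pressure is decisive, and it enters in two ways: $i$) the limit on the transverse pressure of the surroundings keeps $c^2$ a finite distance below the CKN value, and $ii$) the normal pressure outside the ball decides whether the first-law bound (\ref{mjs}) is enforced. Under the DEC the optimal spherical constant is $(23+\sqrt{17})/32$.

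Some questions remain open. For surroundings without symmetry, we have only located the optimal value of $c^2_{\min}$ between $(23+\sqrt{17})/32$ and $(8+\sqrt7)/12$. The core was taken to be an exact de Sitter ball, although (\ref{gen}) applies to any surface. We have not examined the stability of the examples. Finally, the proofs use a static, asymptotically flat exterior, so they do not constrain $c$ when $L$ is the radius of a cosmological horizon.

\end{document}
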